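\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=470pt,textheight=660pt]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{asmp}{Assumptions}

\title{The pressure in density-constrained Mean Field Games:\\ non-convex domains, bounded potentials and general Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
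\maketitle

\begin{abstract}
In a variational Mean Field Game with an upper bound on the density of players, the constraint generates a pressure. Lavenant and Santambrogio proved that this pressure is $H^1$ in space, and bounded for potentials in $W^{1,q}$ with $q>d$, when the domain is convex and the Hamiltonian is quadratic. We remove the convexity assumption. On any smooth bounded domain, and on any compact Riemannian manifold with boundary, the pressure is bounded as soon as the potentials are bounded, and it belongs to $L^\infty_tH^1_x$ if the running cost is also in $H^1$. On convex domains we obtain the optimal $L^\infty$ bound, for general Hamiltonians. An explicit solution shows that, even with smooth potentials, the pressure can be discontinuous and the exponent $2$ in the gradient bound cannot be increased.
\end{abstract}

\section{Introduction}

This paper is about the regularity of the pressure in first order Mean Field Games (MFG) with a density constraint. MFG were introduced in \cite{LL,HMC} to describe Nash equilibria in a continuum of agents. In the model of Cardaliaguet, M\'esz\'aros and Santambrogio \cite{CMS}, the agents move in a $d$-dimensional domain $\Omega$ and pay a kinetic cost, a running cost $V$ and a final cost $\Psi$, while their density must satisfy $\rho\le1$. The multiplier of this constraint is the pressure, a toll for crossing saturated regions. It has a part $p$ spread in time and a part $P_1$ carried by the final time. Duality only provides it as a measure, whereas each agent has to integrate it along a curve. An $L^\infty$ bound is what allows one to compare equilibrium trajectories with all their competitors, see \cite[Section 1.2]{LS}.

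Following ideas from the incompressible Euler equations \cite{Br,AF}, it was shown in \cite{CMS} that $p\in L^2_{t,loc}BV_x$ on the torus for $C^{1,1}$ data. Lavenant and Santambrogio \cite{LS} then considered a quadratic Hamiltonian on a convex domain. They proved $\|\nabla p(t)\|_{L^2}\le\|\nabla V\|_{L^2}$ and, by Moser iterations, $p\in L^\infty$ if $V\in W^{1,q}$ with $q>d$, with the same statements for $P_1$ and $\Psi$. They left open the case of non-convex domains and that of non-quadratic Hamiltonians, and their formal computation on manifolds requires a sign on the Ricci curvature. Convexity is a serious restriction for this model, since it excludes obstacles and bottlenecks, which create congestion by themselves.

We prove the following results (see Section \ref{sec_pd} for precise statements).
\begin{itemize}
\item For the quadratic Hamiltonian, on any smooth bounded domain or compact manifold with boundary, $p$ and $P_1$ are bounded if $V$ and $\Psi$ are bounded. If these potentials are also in $H^1$, then $p\in L^\infty_tH^1_x$ and $P_1\in H^1$. No convexity or curvature condition is needed, and the bounds hold up to the boundary in space and in time.
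\item On a convex domain, for a general convex Lagrangian with power growth, $p\le\sup V-V$ and $P_1\le\sup\Psi-\Psi$. Equality can occur.
\item For $V=|x|^2$ and $\Psi=0$ in the disc, the pressure may have no spatial modulus of continuity that is uniform in time. In particular it need not belong to $L^\infty_{t,loc}W^{1,q}_x$ for any $q>2$.
\end{itemize}
Two questions are left open. Our $H^1$ estimates use the boundedness of the potentials, which \cite{LS} does not need on convex domains. For non-quadratic Hamiltonians we only prove the $L^\infty$ bound, and only on convex domains.

The main new ingredient is a bound on all the moments of the velocity, which involves no derivative of the data. Several tools are borrowed. The elliptic inequality for $p+V$ is that of \cite{LS}, in the Eulerian form used in \cite{GS,Po}. Our smooth approximations come from P.-L. Lions' reduction of the MFG system to an elliptic equation in space-time and from his gradient estimate \cite{Li}, developed in \cite{Mu,Po,BP}. Lemma \ref{lm_cacc} is a weighted relative of the time regularity estimates of \cite{PS,GM}. Treating a non-convex boundary as a singular negative curvature is familiar for the heat flow, see \cite{St} and, for related transport estimates, \cite{CFM,Mur}. The uniqueness of the pressure is proved by Brenier's argument \cite{Br}. Finally, for gradient flows with a density constraint, a bound on the pressure in terms of $\|V\|_\infty$ appears in \cite{DSS}, and a closing hole is used to prove the sharpness of a gradient estimate in \cite{DP}.

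The rest of this section explains the estimates formally. Section 2 contains the statements and the regularized problem. The estimates are proved in Section 3 and passed to the limit in Section 4. Section 5 deals with general Hamiltonians and Section 6 with the examples.

\subsection{Heuristic derivation of the estimates}

Nothing in this subsection is used in the proofs. For $\Omega\subset\R^d$, the value function $\phi$ and the velocity $v=-\nabla\phi$ satisfy, on the support of $\rho$,
\[
-\dr_t\phi+K=p+V,\qquad \dr_t\rho+\dv(\rho v)=0,\qquad K:=\tfrac12|v|^2 .
\]
The acceleration is $\nabla(p+V)$, and $\dv v=0$ where $p>0$. On this set we get
\[
\Delta(p+V)=|D^2\phi|^2\ge0,\qquad \nabla(p+V)\cdot\mathbf n\le CK\ \text{ on }\dr\Omega .
\]
The boundary term is the force which keeps an agent sliding along an obstacle, and one can take $C=0$ if $\Omega$ is convex. Elliptic estimates and interpolation with the energy bound $\int\rho K\le C$ suggest that, for large $r$,
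\begin{equation}\label{eq_h1}
\|p\|_\infty\lesssim 1+\|K\|_{L^r(\rho)}^\theta,\qquad\theta<1 .
\end{equation}

We need an inequality in the other direction. The energy $E=\dr_t\phi$ of an agent solves the linearized system, which gives a Caccioppoli inequality: on average, $|\nabla E|\lesssim|v|/\min(t,1-t)$. On the other hand,
\begin{equation}\label{eq_h2}
\dr_t\big(\rho(E+p)^k\big)+\dv(\rho E^kv)=-k\rho\big((E+p)^{k-1}-E^{k-1}\big)v\cdot\nabla E .
\end{equation}
Neither the curvature nor $\nabla V$ appears here, and the right-hand side has size $pK^{k-1}$. This controls the oscillation in time of the moments of $K$. Testing \eqref{eq_h2} with the bounded function $\phi$ controls their time average. Hence $\|K\|_{L^r(\rho)}\lesssim1+\|p\|_\infty$, and \eqref{eq_h1} closes the estimate, with a small loss near $t=0$ and $t=1$. The loss is removed by using the case $k=1$ of \eqref{eq_h2}, which is an exact conservation law.

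\section{Notations and the variational problems}

Integrals are taken with respect to the volume measure, $\iint$ denotes a space-time integral, and $\omega(t):=\min(t,1-t)$.

\subsection{Primal and dual problem}\label{sec_pd}

\begin{asmp}
Throughout the paper:
\begin{itemize}
\item[(A1)] $\Omega$ is a smooth compact connected Riemannian manifold of dimension $d$, with possibly empty boundary and with volume $|\Omega|>1$. For instance, $\Omega$ is the closure of a smooth bounded domain of $\R^d$.
\item[(A2)] $V,\Psi\in L^\infty(\Omega)$ are nonnegative.
\item[(A3)] $\bar\rho_0$ is a probability density with $\bar\rho_0\le1$.
\end{itemize}
The Lagrangian $L$ is as in one of the following two cases.
\begin{itemize}
\item[(Q)] $L(v)=\frac12|v|^2$. We then set $\alpha=2$.
\item[(C)] $\Omega\subset\R^d$ is convex, $L\in C^1(\R^d)$ is strictly convex, $L\ge L(0)=0$, and $C^{-1}|v|^\alpha-C\le L(v)\le C(1+|v|^\alpha)$ for some $\alpha>1$.
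\end{itemize}
\end{asmp}

The Hamiltonian is $H(z)=\sup_v(-z\cdot v-L(v))\ge0$, and $\alpha'$ is the exponent conjugate to $\alpha$. The next two problems are those of \cite{CMS,LS}, with the first one written in Eulerian form.

\begin{defi}
The primal problem is to minimize
\[
\A(\rho,v):=\iint\rho\,(L(v)+V)+\int_\Omega\Psi\rho_1
\]
among the weakly continuous solutions of $\dr_t\rho+\dv(\rho v)=0$ on $[0,1]\times\Omega$, with no flux through $\dr\Omega$, such that $\rho_0=\bar\rho_0$ and $0\le\rho\le1$.
\end{defi}

\begin{defi}
Let $\K$ be the set of pairs $(\phi,P)$, with $\phi\in BV((0,1)\times\Omega)\cap L^{\alpha'}(0,1;W^{1,\alpha'}(\Omega))$ and $P$ a finite positive measure on $[0,1]\times\Omega$, such that for all smooth $\zeta\ge0$
\begin{equation}\label{eq_HJ}
\iint\big(\phi\,\dr_t\zeta+\zeta H(\nabla\phi)\big)+\int_\Omega\zeta(0)\phi(0^+)\le\iint\zeta V+\int_\Omega\zeta(1)\Psi+\int\zeta\dd P .
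\end{equation}
The dual problem is to maximize $\B(\phi,P):=\int_\Omega\phi(0^+)\bar\rho_0-P([0,1]\times\Omega)$ over $\K$.
\end{defi}

It is enough to check \eqref{eq_HJ} when $\zeta(0)=0$, as one sees by using $\zeta\min(t/h,1)$ with $h\to0$. In particular an optimal $P$ does not charge $\{t=0\}$. We write $P=(p,P_1)$ when $P=p\dd t\dd x+\delta_{t=1}\otimes P_1\dd x$. Our main result is the following.

\begin{theo}\label{th_main}
In case (Q), $\min\A=\max\B$, and the dual problem has a solution $(\bar\phi,\bar P)$, $\bar P=(\bar p,\bar P_1)$, with the following properties. The constant $C$ depends only on $\Omega$, $\|V\|_\infty$ and $\|\Psi\|_\infty$.
\begin{itemize}
\item $\|\bar p\|_{L^\infty((0,1)\times\Omega)}+\|\bar P_1\|_{L^\infty(\Omega)}\le C$.
\item If $V\in H^1(\Omega)$, then $\|\nabla\bar p(t)\|_{L^2}\le C'$ for a.e.\ $t\in(0,1)$, where $C'$ depends in addition on $\|\nabla V\|_{L^2}$.
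\item If $\Psi\in H^1(\Omega)$, then $\|\nabla\bar P_1\|_{L^2}\le\|\nabla\Psi\|_{L^2}+C$.
\end{itemize}
\end{theo}

On convex domains the $L^\infty$ bound is explicit and does not depend on the Hamiltonian.

\begin{theo}\label{th_convex}
In case (C), $\min\A=\max\B$, and the dual problem has a solution $(\bar\phi,\bar P)$, $\bar P=(\bar p,\bar P_1)$, with
\begin{equation}\label{eq_sharp}
0\le\bar p\le\esssup V-V,\qquad 0\le\bar P_1\le\esssup\Psi-\Psi\qquad\text{a.e.}
\end{equation}
\end{theo}

If $V,\Psi\in W^{1,1}(\Omega)$ the pressure is unique (Proposition \ref{prop_unique}), so these bounds then hold for every solution of the dual problem. They are optimal in the following sense.

\begin{theo}\label{th_example}
Let $\Omega$ be the closed unit disc of $\R^2$ and $L(v)=\frac12|v|^2$.
\begin{itemize}
\item There are non-constant Lipschitz $V,\Psi$ and an initial density for which both upper bounds in \eqref{eq_sharp} are equalities.
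\item For $V=|x|^2$ and $\Psi=0$, there are $\bar\rho_0$ and $t_0\in(0,1)$ such that $\bar p$ is continuous on $[0,t_0)\times\Omega$, $\bar p(t,0)=0$ for $t<t_0$, and $\bar p(t,x)\to(\frac1\pi-|x|^2)_+$ as $t\uparrow t_0$ for every $x\ne0$. Hence $\bar p\notin L^\infty_{loc}(0,1;X)$ if $X$ is a H\"older space, or $W^{1,q}$ with $q>2$, or $H^s$ with $s>1$.
\end{itemize}
The same examples work in dimension $d\ge3$ on the product of the disc with $\R^{d-2}/\mathbb Z^{d-2}$.
\end{theo}

\subsection{Duality and uniqueness of the pressure}

Let $S_s$ be the Neumann heat semigroup of $\Omega$. We use the following standard facts. Its kernel is smooth and positive for $s>0$. For $1<r<\infty$ it is strongly continuous on $W^{1,r}(\Omega)$, and for $s\le1$
\begin{equation}\label{eq_heat}
\|S_sh\|_\infty\le Cs^{-\frac d{2r}}\|h\|_{L^r},\qquad\|S_s\dv j\|_\infty\le Cs^{-\frac12-\frac d{2r}}\|j\|_{L^r},
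\end{equation}
where $\dv j$ stands for the functional $\zeta\mapsto-\int_\Omega j\cdot\nabla\zeta$ on $C^\infty(\Omega)$.

\begin{lm}\label{lm_dual}
Let $(\phi,P)\in\K$, and let $(\rho,v)$ satisfy the constraints of the primal problem, except that $\rho\ge0$ is only required to be bounded. Then
\begin{equation}\label{eq_weak}
\int_\Omega\phi(0^+)\bar\rho_0\le\A(\rho,v)+\liminf_{s\to0}\int S_s\rho\dd P .
\end{equation}
In particular $\B(\phi,P)\le\A(\rho,v)$ if $\rho\le1$. In case of equality both pairs are optimal and
\begin{equation}\label{eq_compl}
\lim_{s\to0}\int(1-S_s\rho)\dd P=0 .
\end{equation}
\end{lm}

\begin{proof}
We may assume $\A(\rho,v)<\infty$, so that $\rho v\in L^\alpha$. Then $\zeta=S_s\rho$ belongs to $W^{1,\alpha}(0,1;C(\Omega))$ and is admissible in \eqref{eq_HJ} by density. Moreover $\iint\phi\,\dr_t\zeta=\iint\rho v\cdot\nabla S_s\phi$. Let $s\to0$ and use $v\cdot\nabla\phi+H(\nabla\phi)\ge-L(v)$.
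\end{proof}

\begin{prop}\label{prop_unique}
Assume $V,\Psi\in W^{1,1}(\Omega)$, and let $(\rho,v)$, $(\phi,P)$ be admissible with $\A(\rho,v)=\B(\phi,P)$. Then $P$ is the only finite positive measure on $(0,1]\times\Omega$ which satisfies \eqref{eq_compl} and
\begin{equation}\label{eq_euler}
\int\dv\xi\dd P=\iint\rho\big(\nabla L(v)\cdot(\dr_t\xi+\nabla_v\xi)+\nabla V\cdot\xi\big)+\int_\Omega\rho_1\nabla\Psi\cdot\xi(1)
\end{equation}
for all smooth vector fields $\xi(t,x)$ tangent to $\dr\Omega$ with $\xi(0)=0$.
\end{prop}

\begin{proof}
Push $\rho_t$ forward by the flow of $\xi(t,\cdot)$ at time $h$. This gives a solution $(\rho^h,v^h)$ of the continuity equation with $\rho^h\le1-h\dv\xi+Ch^2$. By \eqref{eq_weak},
\[
\A(\rho,v)=\B(\phi,P)\le\A(\rho^h,v^h)-h\int\dv\xi\dd P+Ch^2
\]
for small $h$ of both signs. Differentiating at $h=0$ gives \eqref{eq_euler}.

Every smooth function with zero spatial mean which vanishes at $t=0$ is the divergence of such a $\xi$. Two solutions of \eqref{eq_euler} therefore differ by a measure $c(\mathrm dt)\otimes\mathrm dx$. If both satisfy \eqref{eq_compl}, we integrate $\eta(t)(1-S_s\rho)$ against their difference and let $s\to0$. We find $(|\Omega|-1)\int\eta\dd c=0$ for all continuous $\eta$, so $c=0$.
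\end{proof}

\subsection{The regularized problem}

From here to the end of Section 4 we are in case (Q). We regularize the geometry, the data and the constraint, using a large integer $n$. Unless otherwise stated, $C$ depends only on $\Omega$, $\|V\|_\infty$, $\|\Psi\|_\infty$ and the exponents involved.

Let $M$ be the double of $\Omega$, made of two copies glued along $\dr\Omega$. Near $\dr\Omega$ its metric is $g=\mathrm dy^2+h_{|y|}$, where $y$ is the signed distance to $\dr\Omega$ and $(h_y)$ is a smooth family of metrics on $\dr\Omega$. Fix a smooth even convex function $\sigma$ with $\sigma(y)=|y|$ for $|y|\ge1$, and set
\[
\sigma_n(y)=\sigma(ny)/n,\qquad g_n=\mathrm dy^2+h_{\sigma_n(y)} .
\]
These metrics are smooth and uniformly Lipschitz, and they converge uniformly to $g$. Their Sobolev and Poincar\'e constants are therefore uniform. Their second derivatives are $O(1+\sigma_n'')$, so $\Ric\ge-\kappa_n$ with $\kappa_n:=C_0(1+\sigma_n'')$. If $\dr\Omega=\emptyset$ we take $M=\Omega$, $g_n=g$ and $\kappa_n=C_0$. Until the end of Section 3, operators and integrals refer to $(M,g_n)$.

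\begin{lm}\label{lm_psi}
There is $R_0\in(0,1]$ such that, for $R\le R_0$ and $n\ge2/R$, some smooth even function $\psi$ on $M$ satisfies
\[
R\le\psi\le CR\le\tfrac12,\qquad|\nabla\psi|\le C,\qquad2\kappa_n+\Delta\psi\le C/R .
\]
\end{lm}

\begin{proof}
Let $\vartheta\ge0$ be smooth, with $\vartheta(y)=1-y$ for $y\le\frac12$ and $\vartheta(y)=0$ for $y\ge1$. Take $\psi=R+2C_0R\,\vartheta(\sigma_n/R)$, extended by $R$ away from $\dr\Omega$. Where $\sigma_n''\ne0$ we have $\sigma_n\le R/2$, hence $\Delta\psi\le-2C_0\sigma_n''+C/R$.
\end{proof}

We extend the data evenly to $M$ and apply to them the heat flow of a fixed smooth even metric for a time $1/n$. This gives smooth even functions with $0\le V_n\le\|V\|_\infty$, $0\le\Psi_n\le\|\Psi\|_\infty$ and $0<\rho_{0,n}\le1$. They converge in $L^2$, and in $H^1$ when the limit is in $H^1$.

Fix a smooth nondecreasing $\chi_0$ which vanishes exactly on $(-\infty,0]$ and equals $s^{3/2}$ for $s\ge1$. Set
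\[
\chi=\eps+\Lambda\chi_0,\qquad G(s)=\exp\int_0^s\frac1\chi,\qquad f=G^{-1}.
\]
We first choose $0<\eps\le1/n$ with $\eps|\ln\rho_{0,n}|\le1$. We then choose $\Lambda$ so large that
\begin{equation}\label{eq_Lambda}
\Lambda\ge n(1+\|\nabla V_n\|_\infty^2),\qquad G\le1+\eps ,
\end{equation}
which is possible by dominated convergence. The regularized system is
\begin{equation}\label{eq_sys}
\begin{cases}
-\dr_t\phi+\frac12|\nabla\phi|^2=V_n+p,\\
\dr_t\rho-\dv(\rho\nabla\phi)=0,\qquad\rho=G(p),\\
\rho(0)=\rho_{0,n},\qquad\phi(1)=\Psi_n+p(1).
\end{cases}
\end{equation}
Note that $\rho\ge1$ where $p\ge0$, and that $p=\eps\ln\rho$ elsewhere. Since mass is conserved and $|\Omega|>1$, the volume of $\{p(t)<0\}$ is bounded from below, uniformly in $t$ and in large $n$.

We write $\chi$ for $\chi(p)$ and
\begin{gather*}
v=-\nabla\phi,\qquad K=\tfrac12|v|^2,\qquad u=p+V_n,\qquad E=\dr_t\phi=K-u,\\
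\delta=\Delta\phi,\qquad D_t=\dr_t+v\cdot\nabla,\qquad Q=|D^2\phi|^2+\Ric(v,v).
\end{gather*}
For a smooth solution, $\dr_tv=-\nabla E$ and $\dr_tK=-v\cdot\nabla E$. The equations and Bochner's formula give
\begin{gather}
D_tp=\chi\delta,\qquad D_t\phi=-(K+u),\qquad D_tK=v\cdot\nabla u,\qquad D_tE=-\dr_tp,\label{eq_id}\\
\Delta K=Q-v\cdot\nabla\delta,\qquad\Delta u=Q-D_t\delta .\label{eq_boch}
\end{gather}

\begin{prop}\label{prop_exist}
System \eqref{eq_sys} has a smooth even solution on $[0,1]\times M$, and
\begin{equation}\label{eq_basic}
|\phi|\le C,\qquad|p(1)|\le C,\qquad E\ge-C,\qquad p\le K+C .
\end{equation}
\end{prop}

\begin{proof}
The equation $D_tp=\chi\delta$ is the quasilinear elliptic equation
\[
\dr_{tt}\phi+2v\cdot\nabla\dr_t\phi+D^2\phi(v,v)+\chi\Delta\phi=\nabla V_n\cdot\nabla\phi ,
\]
and the conditions $p(0)=\eps\ln\rho_{0,n}$, $\phi(1)-p(1)=\Psi_n$ are oblique. We use the method of continuity among even functions, multiplying $V_n$, $\Psi_n$ and $p(0)$ by a parameter in $[0,1]$. When the parameter is $0$, $\phi=0$ is a solution. The linearized equation has no term of order zero, and its boundary operators are $-D_t$ at $t=0$ and $1+D_t$ at $t=1$. It is invertible by Hopf's lemma and the Fredholm alternative. For smooth quasilinear elliptic problems with oblique conditions, a $C^1$ bound implies a H\"older bound on the gradient and then bounds in every $C^k$, see \cite{Lie,LT} and \cite[Section 17.9]{GT}. These estimates are local, so they apply on $[0,1]\times M$. It remains to prove \eqref{eq_basic} and a bound on $|E|+K$. The parameter plays no role and we omit it.

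\emph{Step 1: proof of \eqref{eq_basic}.} Take $c=\|V\|_\infty+2$. The function $\pm\phi-c(1-t)$ attains its maximum at a point with $t\in\{0,1\}$. There $\nabla\phi=0$ and its time derivative is $c\mp u$. At $t=0$ this is positive, which is impossible. So $t=1$ and $\pm u\le c$ at that point, and the final condition gives $\pm\phi\le C$. Hence $\phi$ and $p(1)$ are bounded.

Consider the elliptic operator $\Lop z=D_t(\chi^{-1}D_tz)+\Delta z$. From \eqref{eq_id} and \eqref{eq_boch},
\begin{equation}\label{eq_L}
\Lop p=Q-\Delta V_n,\qquad\Lop E=-\frac{\nabla p\cdot\nabla E}\chi,\qquad\Lop\phi=-\frac{\chi'\delta\,D_t\phi+v\cdot\nabla(p+2V_n)}\chi .
\end{equation}
For the second identity, write $\chi^{-1}D_tE=-\dr_t\ln\rho$ and differentiate $D_t\ln\rho=\delta$ in time. By the maximum principle, $E=K-u$ attains its extrema at $t\in\{0,1\}$. Thus $-C\le E\le\bar K+C$, where $\bar K=\max K$, and \eqref{eq_basic} follows.

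In the next two steps $C$ may depend on $n$. Let $\varphi=\phi-\max\phi-1\le-1$, so that
\[
\Lop(\varphi^2/2)=\varphi\Lop\phi+\chi^{-1}(D_t\phi)^2+2K .
\]

\emph{Step 2: $p$ is bounded from above.} Consider a maximum point of $p+\lambda\varphi^2/2$, with $\lambda=1+\max\kappa_n$. We may assume that $0<t<1$ and $p\ge1$ there. Then $\nabla p=\lambda\varphi v$ and $\chi'/\chi\le2/p$, so
\[
0\ge\frac{\delta^2}d+2K+\frac{(D_t\phi)^2}\chi-C\frac{|\delta||D_t\phi|}p-C\frac K\chi-C\ge\Big(2-\frac C\chi\Big)K+\Big(\frac1\chi-\frac C{p^2}\Big)(D_t\phi)^2-C .
\]
Since $\chi=\eps+\Lambda p^{3/2}$ and $|D_t\phi|\ge p$, this bounds $p$. As a consequence $\chi$, $1/\chi$ and $\chi'$ are bounded.

\emph{Step 3: $K$ is bounded.} Consider a maximum point of $W=E+p+\lambda\varphi^2/2=K-V_n+\lambda\varphi^2/2$, now with $\lambda\in(0,1]$ small. There $K\ge\bar K-C$, and $-D_t\phi=2K-E=K+u$ lies between $\bar K-C$ and $\bar K+C$. We have $D_tW=v\cdot\nabla p+\lambda\varphi D_t\phi$.

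If $t=0$, then $0\ge D_tW\ge\lambda\bar K-C\bar K^{1/2}-C$. If $t=1$, then $\nabla p=-v-\nabla\Psi_n$ and $0\le D_tW\le(C\lambda-2)\bar K+C\bar K^{1/2}+C$. If $0<t<1$, we insert $\nabla E=-\nabla p+\lambda\varphi v$ in \eqref{eq_L} and get
\begin{align*}
0\ge\Lop W&\ge\frac{\delta^2}d+\frac{|\nabla p|^2+\lambda(D_t\phi)^2}\chi-C\lambda\big(|\delta||D_t\phi|+|v||\nabla p|\big)-C(1+K)\\
&\ge\Big(\frac\lambda C-C\lambda^2\Big)(D_t\phi)^2-C(1+\bar K).
\end{align*}
For $\lambda$ small enough, each case gives a bound on $\bar K$.
\end{proof}

\section{Estimates on the regularized problem}

We fix the solution given by Proposition \ref{prop_exist}. A \emph{dyadic interval} is an interval $I=[\tau,2\tau]$ or $I=[1-2\tau,1-\tau]$, with $\tau=2^{-j}$ and $j\ge2$. We denote by $I^*$ the concentric interval of length $2\tau$, and by $\eta_I$ a smooth cutoff supported in $I^*$, equal to $1$ on $I$, with $0\le\eta_I\le1$ and $|\eta_I'|\le C/\tau$.

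\subsection{Three integral relations}

We begin with the counterpart of \eqref{eq_h2}. For integers $k\ge0$ let
\[
\Phi_k=\int_0^\rho\big(K-V_n-f(\varrho)\big)^k\dd\varrho,\qquad\Theta_k=\Phi_k-\rho E^k,\qquad b=1+p_+ .
\]
Note that $\Theta_0=0$. We also set $F(\rho)=\int_0^\rho f$, which satisfies $-\eps\le F(\rho)\le\eps p_+$ by \eqref{eq_Lambda}.

\begin{lm}
For $k\ge1$,
\begin{equation}\label{eq_cons}
\dr_t\Phi_k+\dv(\rho E^kv)=-k\,\Theta_{k-1}\,v\cdot\nabla E,\qquad|\Theta_k|\le C\rho\big(b|E|^{k-1}+b^k\big).
\end{equation}
Moreover,
\begin{equation}\label{eq_energy}
\tfrac12\rho K-C\le\Phi_1\le\rho K+C,\qquad\sup_{t\in[0,1]}\int\rho K\le C .
\end{equation}
\end{lm}

\begin{proof}
The identity follows from $\dr_t\Phi_k=E^k\dr_t\rho+k\Phi_{k-1}\dr_tK$. For $0<\varrho<\rho$ we have $K-V_n-f(\varrho)=E+(p-f(\varrho))$ and $0\le p-f(\varrho)\le p_++\eps\ln(\rho/\varrho)$. Since $\int_0^\rho\ln^j(\rho/\varrho)\dd\varrho=j!\,\rho$, the bound on $\Theta_k$ follows.

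The bounds on $\Phi_1=\rho(K-V_n)-F(\rho)$ come from $p_+\le\rho(K+C)$. Next, $\frac{\mathrm d}{\mathrm dt}\int\rho\phi=-\int\rho(K+u)$ and $\rho p\ge p_+-\eps$, so
\begin{equation}\label{eq_value}
\iint\rho(K+V_n)+\int\rho(1)\Psi_n\le\int\rho_{0,n}\phi(0)-\iint p_+-\int p_+(1)+C\eps .
\end{equation}
Hence $\iint\rho K\le C$. As $\int\Phi_1$ is constant in time, we get \eqref{eq_energy}.
\end{proof}

\begin{lm}\label{lm_cacc}
For every continuous $h\ge0$ and every $\eta\in C_c^\infty(0,1)$,
\[
\iint\eta^2\rho\,h(E)|\nabla E|^2\le8\iint\eta'^2\rho\,h(E)K .
\]
\end{lm}

\begin{proof}
Let $\tilde h$ be a primitive of $h$, and $J(t)=-\int\dr_t\rho\,\tilde h(E)=-\int\rho\,h(E)\,v\cdot\nabla E$. Using $\dr_{tt}\rho=-\dv(v\,\dr_t\rho-\rho\nabla E)$, we find
\[
J'=\int h(E)\big(\rho|\nabla E|^2-\dr_t\rho\,D_tE\big)\ge\int\rho\,h(E)|\nabla E|^2,
\]
because $-\dr_t\rho\,D_tE=G'(p)(\dr_tp)^2$. Multiply by $\eta^2$, integrate by parts and use the Cauchy--Schwarz inequality.
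\end{proof}

\begin{lm}\label{lm_boch}
For every Lipschitz $\beta\ge0$ with compact support in $(0,1)\times M$,
\[
\iint\Big(\nabla\beta\cdot\nabla u+\tfrac12\beta|D^2\phi|^2+\delta\,D_t\beta-\beta\delta^2\Big)\le C\iint K\big(|\nabla\beta|+\beta\big).
\]
\end{lm}

\begin{proof}
Since $\dv v=-\delta$, \eqref{eq_boch} gives $\iint(\nabla\beta\cdot\nabla u+\beta Q+\delta D_t\beta-\beta\delta^2)=0$. Lemma \ref{lm_psi} with $R=R_0$ gives $\Ric(v,v)\ge K\Delta\psi-CK$. Finally, $|\nabla K|\le|v||D^2\phi|$, so
\[
\int\beta K\Delta\psi=-\int(K\nabla\beta+\beta\nabla K)\cdot\nabla\psi\ge-\frac12\int\beta|D^2\phi|^2-C\int K(|\nabla\beta|+\beta).\qedhere
\]
\end{proof}

\subsection{Moments of the velocity}

Let $c_V=1+\|V\|_\infty$ and $w=(u-c_V)_+$, so that $p_+-c_V\le w\le p_+$. On $\{w>0\}$ we have $p\ge1+w$, hence $\rho\ge1$ and $\chi\ge\Lambda(1+w)$. The next statement is the rigorous form of \eqref{eq_h1}.

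\begin{prop}\label{prop_w}
Let $m\ge3$, let $I$ be a dyadic interval of length $\tau$, and set $K_I=\sup_{t\in I^*}\|1+K\|_{L^{2d+2}(\rho_t)}$. Then
\[
\frac1\tau\int_I\int\Big(w^m+w^{m-2}\big(|\nabla w|^2+w|D^2\phi|^2+\chi\delta^2\big)\Big)\le C\Big(K_I+\frac1{\Lambda\tau^2}\Big)^m .
\]
\end{prop}

\begin{proof}
Take $\beta=\eta^{2m}w^{m-1}$ in Lemma \ref{lm_boch}, with $\eta=\eta_I$. We have $\beta\delta^2\le\eta^{2m}w^{m-2}\chi\delta^2$ and
\[
\delta D_t\beta=(m-1)\eta^{2m}w^{m-2}(\chi\delta^2+\delta\,v\cdot\nabla V_n)+2m\eta^{2m-1}\eta'w^{m-1}\delta .
\]
On $\{w>0\}$ we also have $|\nabla V_n|^2\le\chi$ and $w/\chi\le1/\Lambda$. Young's inequality then gives
\begin{multline*}
\iint\eta^{2m}w^{m-2}\big(|\nabla w|^2+w|D^2\phi|^2+\chi\delta^2\big)\\
\le C\iint\eta^{2m}\big(w^{m-2}(1+K)^2+w^{m-1}K\big)+\frac C{\Lambda\tau^2}\iint(\eta^2w)^{m-1}.
\end{multline*}
Let $N(t)=\eta^2\|w(t)\|_{L^{m(d+1)/d}}$. The function $w(t)$ vanishes on a set whose volume is bounded from below. By the Sobolev--Poincar\'e inequality for $w^{m/2}$, the left-hand side therefore controls $\int N^m\dd t$. By H\"older's inequality with exponents $\frac{d+1}d$ and $d+1$, the right-hand side is at most
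\[
C\int_{I^*}\Big(N^{m-2}K_I^2+N^{m-1}\big(K_I+(\Lambda\tau^2)^{-1}\big)\Big)\dd t .
\]
We conclude by Young's inequality.
\end{proof}

\begin{theo}\label{th_mom}
For every $r\ge1$ and every $t$ with $\omega(t)\ge\Lambda^{-1/2}$,
\[
\mu(t):=\int\rho(1+K)^r\le\frac C{\omega(t)} .
\]
\end{theo}

\begin{proof}
We may assume that $r>2d+2$ is an even integer. By \eqref{eq_basic}, $b\le C(1+K)$ and $|E|\le K+C+p_-$, while $\rho p_-^r\le C$. Keeping only $\varrho\le1$ in the definition of $\Phi_r$ gives $\Phi_r\ge\frac12\rho(K-V_n)_+^r$. Therefore
\begin{equation}\label{eq_comp}
\int\rho E^r+\int\Phi_r\le C\mu,\qquad\mu\le C+C\int\Phi_r .
\end{equation}

\emph{Step 1: oscillation on a dyadic interval.} Let $I$ be a dyadic interval of length $\tau$, and let $A$ satisfy
\begin{equation}\label{eq_A}
A\ge1,\qquad A\ge(\Lambda\tau^2)^{-2},\qquad A^r\ge\sup_{I^*}\mu .
\end{equation}
We write $\|\cdot\|_m$ for the $L^m$ norm on $I\times M$ with respect to $\tau^{-1}\rho\dd t\dd x$. Interpolation between \eqref{eq_energy} and \eqref{eq_A} gives $K_I\le CA^\theta$, where $\theta\in[\frac12,1)$ depends only on $r$ and $d$. Proposition \ref{prop_w} and Lemma \ref{lm_cacc} then give
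\[
\|b\|_m\le CA^\theta\quad(m<\infty),\qquad\big\||E|^{j/2}\nabla E\big\|_2\le\frac C\tau A^{\frac{j+1}2}\quad(0\le j\le r-1).
\]
We also have $\|K\|_r+\|E\|_r\le CA$. For $k\in\{r-1,r\}$, \eqref{eq_cons} and H\"older's inequality yield
\begin{align}
\int_I\int|\Theta_{k-1}||v||\nabla E|&\le C\tau\big\|b|E|^{\frac{k-2}2}v\big\|_2\big\||E|^{\frac{k-2}2}\nabla E\big\|_2+C\tau\|b^{k-1}v\|_2\|\nabla E\|_2\notag\\
&\le CA^{k-1+\theta}+CA^{\theta(k-1)+1}\le CA^{k-1+\theta}.\label{eq_source}
\end{align}
No power of $\tau$ is left in this bound. With $k=r$ we obtain
\begin{equation}\label{eq_osc}
\max_I\int\Phi_r-\min_I\int\Phi_r\le CA^{r-1+\theta}.
\end{equation}

\emph{Step 2: a bound at one time.} Let $I=[\frac14,\frac12]$, and fix a nonzero $\eta\in C_c^\infty(I)$ with $\eta\ge0$. We test \eqref{eq_cons} for $k=r-1$ with $\eta\phi$. As $v\cdot\nabla\phi=-2(E+u)$, the result is
\[
\iint\eta\rho E^r=\iint\eta'\phi\,\Phi_{r-1}+\iint\eta\Big(E\Theta_{r-1}-2\rho uE^{r-1}-(r-1)\phi\,\Theta_{r-2}\,v\cdot\nabla E\Big).
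\]
The right-hand side is at most $CA^{r-1+\theta}$, by \eqref{eq_cons}, \eqref{eq_source}, $|\phi|\le C$ and $\|u\|_r\le CA^\theta$. Since $K\le|E|+Cb$,
\begin{equation}\label{eq_one}
\min_{[1/4,1/2]}\mu\le CA^{r-1+\theta}.
\end{equation}

\emph{Step 3: conclusion.} Let $\varpi(\tau)=\tau^{-1/r}+(\Lambda\tau^2)^{-2}$, and let $\Sigma\ge1$ be the least number such that $\mu(t)^{1/r}\le\Sigma\,\varpi(\omega(t))$ on $(0,1)$. It is finite because the solution is smooth. On a dyadic interval of length $\tau$, \eqref{eq_A} holds with $A=C\Sigma\varpi(\tau)$. Let $t$ belong to such an interval. We add \eqref{eq_osc} over the dyadic intervals which join $t$ to $[\frac14,\frac12]$, and use \eqref{eq_comp} and \eqref{eq_one}. Since $\varpi\ge1$ and $\varpi(2\tau)\le2^{-1/r}\varpi(\tau)$, the sum is dominated by a geometric series, and
\[
\mu(t)\le C\Sigma^{r-1+\theta}\varpi(\omega(t))^r .
\]
Hence $\Sigma^r\le C\Sigma^{r-1+\theta}$, that is $\Sigma\le C$. Finally $\varpi(\omega)\le2\omega^{-1/r}$ when $\omega\ge\Lambda^{-1/2}$.
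\end{proof}

\subsection{Estimates on the pressure}

We now remove the loss at $t=0$ and $t=1$, starting with the gradient estimate.

\begin{prop}\label{prop_H1}
Assume $V\in H^1(\Omega)$. There is $C'$, which depends also on $\|\nabla V\|_{L^2}$, such that for every nonnegative $\eta\in C_c^\infty(0,1)$
\[
\limsup_{n\to\infty}\iint\eta|\nabla p_+|^2\le C'\int_0^1\eta .
\]
\end{prop}

\begin{proof}
Let $\Pi=\int_{-\infty}^pG$. Then $\nabla\Pi=\rho\nabla p$, $D_t\Pi=\rho\chi\delta$ and $\Pi\le\rho b$. We also have $\Pi\le\rho\chi$, because the two sides agree for $p\le0$ and $\chi$ is nondecreasing. Finally $\int\Pi\delta=\frac{\mathrm d}{\mathrm dt}\int F(\rho)$. Lemma \ref{lm_boch} with $\beta=\eta\Pi$ therefore gives
\[
\iint\eta\rho\nabla p\cdot\nabla(p+V_n)\le C\iint\eta\rho K(|\nabla p|+b)+\iint\eta''F(\rho).
\]
By Poincar\'e's inequality, $\int p_+^2\le C\int\rho|\nabla p|^2$. Since $\int|F(\rho)|\le C\eps$, we obtain
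\begin{equation}\label{eq_fisher}
\iint\eta\rho|\nabla p|^2\le C'\iint\eta\rho(1+K)^2+C\eps\|\eta''\|_\infty .
\end{equation}

Let $X_t$ be the flow of $v$, which sends $\rho_{0,n}$ to $\rho_t$, and let $a_t=|v_t|\circ X_t$. By \eqref{eq_id}, $|\dr_ta_t|\le|\nabla u|\circ X_t$. Fix a dyadic interval $I$ of length $\tau$. For $n$ large, \eqref{eq_fisher} with $\eta=\eta_I$ and Theorem \ref{th_mom} give $\int_I\int\rho|\nabla u|^2\le C'$. Hence, for $t,t'\in I$,
\[
\|a_t-a_{t'}\|_{L^2(\rho_{0,n})}\le C'\tau^{1/2},\qquad\|a_t-a_{t'}\|_{L^8(\rho_{0,n})}\le C\tau^{-1/8},
\]
where the second bound is Theorem \ref{th_mom} with $r=4$. By interpolation $\|a_t-a_{t'}\|_{L^4(\rho_{0,n})}\le C'\tau^{1/12}$, which is summable over the dyadic intervals. So for every compact $J\subset(0,1)$ and $n$ large, $\int\rho K^2\le C'$ on $J$, with $C'$ independent of $J$. We insert this bound in \eqref{eq_fisher}.
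\end{proof}

For the $L^\infty$ bound we show that, at each scale $R$, the function $w$ is close to a subsolution. The errors are linear in $\rho K$, which will allow us to use the conservation of energy.

\begin{prop}\label{prop_sub}
Fix $R\le R_0$. There are smooth even functions $z=z_{n,R}$, bounded in $L^2_{loc}(0,1;H^1(M))$ as $n\to\infty$, such that $0\le w-z\le CR(1+\rho K)$ and
\[
\iint\nabla z\cdot\nabla\zeta\le\frac CR\iint\zeta\rho K+o(1)\qquad(n\to\infty)
\]
for every Lipschitz $\zeta\ge0$ with compact support in $(0,1)\times M$. The constant $C$ does not depend on $R$.
\end{prop}

\begin{proof}
Let $\psi$ be given by Lemma \ref{lm_psi}. Let $\Gamma$ be smooth and convex, with $\Gamma=0$ on $(-\infty,0]$ and $\Gamma'=1$ on $[R,\infty)$. Set
\[
Z=u-c_V-\psi K,\qquad z=\Gamma(Z).
\]
The bounds on $w-z$ hold because $Z_+-R\le z\le Z_+$, and $\rho\ge1$ where $w>0$. On $\{Z>0\}$ we have $K\le w/R$ and $\Gamma'(Z)\le\min(1,C_Rw)$. By Proposition \ref{prop_w} with $m=3$ and Theorem \ref{th_mom}, the function
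\[
Y=w^3+w|\nabla w|^2+w^2|D^2\phi|^2+w\chi\delta^2
\]
is bounded in $L^1_{loc}((0,1)\times M)$. As $|\nabla z|^2\le C_RY$, the bound in $L^2_{loc}H^1$ follows.

Let $\tilde D=\dr_t+(1-\psi)v\cdot\nabla$. By \eqref{eq_boch}, Lemma \ref{lm_psi} and $|\nabla K|\le|v||D^2\phi|$,
\[
\Delta Z=(1-\psi)Q-K\Delta\psi-2\nabla\psi\cdot\nabla K-\tilde D\delta\ge-\frac CRK-\tilde D\delta .
\]
Since $\Delta z\ge\Gamma'(Z)\Delta Z$, it remains to bound from above
\[
\iint\zeta\Gamma'(Z)\tilde D\delta=-\iint\zeta\Gamma''(Z)\,\delta\tilde DZ-\iint\Gamma'(Z)\,\delta\Big(\tilde D\zeta-\zeta(1-\psi)\delta-\zeta v\cdot\nabla\psi\Big).
\]
The last integral tends to $0$, because $\Gamma'(Z)\delta^2\le C_RY/\Lambda$ and $\iint\Gamma'(Z)(1+K)\le C$. For the other one, \eqref{eq_id} gives $\tilde DZ=\chi\delta+T$ with
\[
T=v\cdot\big(\nabla V_n-2\psi\nabla u+\psi^2\nabla K-(1-\psi)K\nabla\psi\big).
\]
On $\{Z>0\}$, using \eqref{eq_Lambda},
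\[
-\delta\tilde DZ\le\frac{T^2}{4\chi}\le\frac{CK|\nabla V_n|^2+C_RY}\Lambda\le\frac{C\rho K+C_RY}n .
\]
As $\Gamma''$ is nonnegative and bounded, the proof is complete.
\end{proof}

\section{Convergence to the constrained problem}

We restore the index $n$ and restrict all functions to $\Omega$. The solutions are even, and a smooth function on $\Omega$ has a Lipschitz even extension. Hence the relations of Section 3 hold on $\Omega$, against test functions which need not vanish on $\dr\Omega$. Since $g_n\to g$ uniformly, the change of metric affects neither weak limits nor lower semicontinuity. We extract subsequences without relabeling.

\subsection{Convergence to the primal and dual problems}

\begin{prop}\label{prop_limit}
The functions $\phi_n$, $(p_n)_+$, $(p_n)_+(1)$, $\rho_n$ and $\rho_nv_n$ converge weakly in $L^1$ to limits $\bar\phi$, $\bar p$, $\bar P_1$, $\bar\rho$ and $\bar\rho\bar v$. With $\bar P=(\bar p,\bar P_1)$, the pairs $(\bar\rho,\bar v)$ and $(\bar\phi,\bar P)$ solve the primal and dual problems, with equal values. Moreover $\bar p\,(1-\bar\rho)=0$ a.e.
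\end{prop}

\begin{proof}
By \eqref{eq_basic}, \eqref{eq_energy} and Theorem \ref{th_mom}, $(p_n)_+$ is bounded in $L^\infty_tL^1_x$ and, locally in time, in $L^2$. It is therefore equi-integrable. The functions $p_n(1)$ are uniformly bounded. Integrating the first equation of \eqref{eq_sys} bounds $\nabla\phi_n$ in $L^2$. As $|\phi_n|\le C$ and $\dr_t\phi_n\ge-C$, the sequence $\phi_n$ is bounded in $BV$ and converges in $L^1$. We replace $p_n$ by $(p_n)_+$ in the Hamilton--Jacobi equation and in the final condition. By lower semicontinuity we obtain \eqref{eq_HJ} for $\zeta(0)=0$, so $(\bar\phi,\bar P)\in\K$. Letting $n\to\infty$ and then $h\to0$ in $\phi_n(0)\le\frac1h\int_0^h\phi_n\dd t+Ch$, we get
\begin{equation}\label{eq_trace}
\limsup_{n\to\infty}\int_\Omega\phi_n(0)\rho_{0,n}\le\int_\Omega\bar\phi(0^+)\bar\rho_0 .
\end{equation}

We have $\rho_n\le1+\eps$, and $\rho_nv_n$ is bounded in $L^2$. So $\rho_n(t)$ converges weakly-$*$ in $L^\infty$ for every $t$, and the limit $(\bar\rho,\bar v)$ is admissible. The kinetic energy is lower semicontinuous, so \eqref{eq_value} and \eqref{eq_trace} give $\A(\bar\rho,\bar v)\le\B(\bar\phi,\bar P)$. We conclude by Lemma \ref{lm_dual}, the last assertion being a consequence of \eqref{eq_compl}.
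\end{proof}

\subsection{Bounds on the limit pressure}

By \eqref{eq_energy}, we can fix $C_1$ such that $1+\rho_nK_n\le2(\Phi_{1,n}+C_1)$. Let $r=2d+2$. By Theorem \ref{th_mom}, $\Phi_{1,n}+C_1$ and $\rho_nE_nv_n$ converge weakly in $L^r$, locally in time, to limits $e\ge0$ and $j$ with
\begin{equation}\label{eq_ej}
\|e(t)\|_{L^r}+\|j(t)\|_{L^r}\le C\omega(t)^{-1/r}\quad\text{for a.e. }t .
\end{equation}
By \eqref{eq_cons}, $\dr_te+\dv j=0$, with no flux through $\dr\Omega$. This prevents the energy from concentrating, even near the initial and final times.

\begin{lm}\label{lm_morrey}
For a.e.\ $t\in(0,1)$ and all $s\in(0,1]$, $\|S_se(t)\|_\infty\le Cs^{-1/4}$.
\end{lm}

\begin{proof}
Assume $t\le\frac12$, the other case being symmetric. For a.e.\ $t'$ with $\sqrt s/8\le t'-t\le\sqrt s/4$,
\[
S_se(t)=S_se(t')+\int_t^{t'}S_s\dv j .
\]
We have $\omega(t')\ge\sqrt s/8$ and $\int_t^{t'}\omega^{-1/r}\le Cs^{\frac12-\frac1{2r}}$. By \eqref{eq_heat} and \eqref{eq_ej}, both terms are bounded by $Cs^{-\frac{d+1}{2r}}=Cs^{-1/4}$.
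\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
We take the solution given by Proposition \ref{prop_limit}. The $L^\infty$ bound on $\bar P_1$ is in \eqref{eq_basic}. At $t=1$ we have $\nabla(p_n)_+=-(v_n+\nabla\Psi_n)\mathbf 1_{\{p_n>0\}}$, so \eqref{eq_energy} gives the bound on $\nabla\bar P_1$. The bound on $\nabla\bar p$ follows from Proposition \ref{prop_H1} by lower semicontinuity, since $\eta$ is arbitrary.

It remains to bound $\bar p$. Let $\bar w$ and $z_R$ be the weak limits of $w_n$ and $z_{n,R}$, for $R=2^{-i}R_0$, $i\ge0$. Then $\bar p-c_V\le\bar w\le\bar p$. By Proposition \ref{prop_sub}, at almost every time,
\[
0\le\bar w-z_R\le CRe,\qquad\int_\Omega\nabla z_R\cdot\nabla\zeta\le\frac CR\int_\Omega\zeta e\quad\text{for all }\zeta\in C^\infty(\Omega),\ \zeta\ge0 .
\]
Fix such a time. Taking the heat kernel as $\zeta$ gives $\dr_sS_sz_R\ge-\frac CRS_se$. With Lemma \ref{lm_morrey} we obtain
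\[
S_{R^2/4}\bar w\le S_{R^2/4}z_R+CR^{1/2}\le S_{R^2}z_R+CR^{1/2}\le S_{R^2}\bar w+CR^{1/2}.
\]
Summing over $R$ gives $\bar w\le S_{R_0^2}\bar w+C$, and in particular $\bar w(t)\in L^\infty(\Omega)$. Now $\bar w(t)$ vanishes on $\{\bar\rho_t<1\}$, whose volume is at least $|\Omega|-1$, and the kernel of $S_{R_0^2}$ is bounded from below. Hence
\[
\|\bar w(t)\|_\infty\le(1-c)\|\bar w(t)\|_\infty+C
\]
for some $c>0$ depending only on $\Omega$. This bounds $\bar w$, and therefore $\bar p$.
\end{proof}

\section{General Hamiltonians on convex domains}

We are now in case (C). We discretize time, as in \cite{LS}, but we drop the constraint and charge the mass in excess at the prices appearing in \eqref{eq_sharp}. We will see that these prices are high enough to enforce the constraint.

We need one fact about displacement interpolation. Set $\|\nu\|_\infty=+\infty$ if the measure $\nu$ has no bounded density. Consider an optimal plan between compactly supported measures $\nu_0,\nu_1$ for a strictly convex cost $c(y-x)$, and let $\nu_{1/2}$ be its image by $(x,y)\mapsto\frac{x+y}2$. Then
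\begin{equation}\label{eq_mccann}
2\|\nu_{1/2}\|_\infty^{-1/d}\ge\|\nu_0\|_\infty^{-1/d}+\|\nu_1\|_\infty^{-1/d}.
\end{equation}
For bounded densities and a smooth uniformly convex $c$, this is the Jacobian inequality behind displacement convexity \cite{Mc,Ag}: the differential of the optimal map $T$ has nonnegative eigenvalues, so $\det(I+DT)^{1/d}\ge1+(\det DT)^{1/d}$. In general, \eqref{eq_mccann} is trivial unless one of $\nu_0,\nu_1$ has a bounded density. The optimal plan is then unique \cite{GaMc}. It is thus the limit of the optimal plans for mollified measures and regularized costs, and \eqref{eq_mccann} passes to the limit.

Let $V^*=\esssup V$ and $\Psi^*=\esssup\Psi$. Take continuous $V_N\to V$ and $\Psi_N\to\Psi$ in $L^1$, with values in $[0,V^*]$ and $[0,\Psi^*]$. Let $\tau=1/N$, $a_k=\tau(V^*-V_N)$ for $1\le k<N$, and $a_N=\Psi^*-\Psi_N$. For a probability measure $\gamma$ on $\Omega^{N+1}$ with marginals $\rho_0=\bar\rho_0,\rho_1,\dots,\rho_N$, set
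\[
\A^N(\gamma)=\int\Big(\sum_{k=0}^{N-1}\tau L\Big(\frac{x_{k+1}-x_k}\tau\Big)+\sum_{k=1}^{N-1}\tau V_N(x_k)+\Psi_N(x_N)\Big)\dd\gamma .
\]
The excess at step $k$ is the measure $e_k=(\rho_k-\mathrm dx)_+$. It satisfies
\begin{equation}\label{eq_excess}
\int a_k\dd e_k=\sup\Big\{\int h\dd\rho_k-\int h\dd x\ :\ h\in C(\Omega),\ 0\le h\le a_k\Big\}.
\end{equation}
So $\A^N(\gamma)+\sum_{k=1}^N\int a_k\dd e_k$ is lower semicontinuous, and it has a minimizer $\gamma^N$.

\begin{lm}\label{lm_exact}
The marginals of $\gamma^N$ satisfy $\rho_k\le1$ for all $k$.
\end{lm}

\begin{proof}
Up to a constant, the functional is the kinetic term minus $\sum_k\int a_k\dd(\rho_k\wedge\mathrm dx)$. Let $\lambda_k=\max(1,\|\rho_k\|_\infty)^{-1/d}\in[0,1]$. We claim that
\[
2\lambda_k\ge\lambda_{k-1}+\lambda_{k+1}\quad(0<k<N),\qquad\lambda_N\ge\lambda_{N-1}.
\]
The inequality of index $k$ is clear if $e_k=0$. Otherwise let $\theta=\mathrm de_k/\mathrm d\rho_k$, $\gamma'=\theta(x_k)\gamma^N$ and $\gamma''=\mathbf 1_{\{\theta(x_k)>0\}}\gamma^N$. The $k$-th marginal of $\gamma^N-\gamma'$ is $\rho_k\wedge\mathrm dx$. We may replace $\gamma'$ by any measure which gives the same laws to $(x_i)_{i<k}$ and to $(x_i)_{i>k}$. This does not decrease $\rho_k\wedge\mathrm dx$ and does not change the other marginals. Hence $\gamma'$ minimizes the kinetic term among all such measures.

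Let $k<N$. By the convexity of $\Omega$ and the strict convexity of $L$, we have $x_k=\frac12(x_{k-1}+x_{k+1})$ $\gamma'$-a.e., and the law of $(x_{k-1},x_{k+1})$ under $\gamma'$ is optimal for the cost $L(\frac{y-x}{2\tau})$. Both properties pass to $\gamma''$, because $\gamma'$ and $\gamma''$ have the same null sets and optimality is equivalent to cyclical monotonicity of the support. The $k$-th marginal of $\gamma''$ has norm $\|\rho_k\|_\infty>1$, and its neighbors are bounded by $\rho_{k\pm1}$. The claim follows from \eqref{eq_mccann}. If $k=N$, minimality gives $x_N=x_{N-1}$ $\gamma''$-a.e., so $\|\rho_N\|_\infty\le\|\rho_{N-1}\|_\infty$.

The sequence $(\lambda_k)$ is thus concave with a nonnegative last increment, so it is nondecreasing. Since $\lambda_0=1$, it is identically $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_convex}]
By \eqref{eq_excess}, the minimax theorem and Lemma \ref{lm_exact}, there are continuous functions $0\le h_k\le a_k$ such that
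\begin{equation}\label{eq_minimax}
\min_\gamma\Big(\A^N(\gamma)+\sum_{k=1}^N\int h_k\dd\rho_k\Big)-\sum_{k=1}^N\int_\Omega h_k\ge\A^N(\gamma^N)-\tau .
\end{equation}
Following \cite[Section 4.2]{LS}, define $\phi^N$ backward in time. Set $\phi^N(1^-)=\Psi_N+h_N$,
\[
\phi^N(t,x)=\min_{y\in\Omega}\Big((k\tau-t)L\Big(\frac{y-x}{k\tau-t}\Big)+\phi^N((k\tau)^-,y)\Big)\quad\text{for }(k-1)\tau\le t<k\tau,
\]
and $\phi^N((k\tau)^-)=\phi^N(k\tau)+\tau V_N+h_k$ for $0<k<N$. By dynamic programming, the minimum in \eqref{eq_minimax} equals $\int\phi^N(0)\bar\rho_0$. Moreover $0\le\phi^N\le V^*+\Psi^*$, and the Hopf--Lax formula gives
\[
-\dr_t\phi^N+H(\nabla\phi^N)\le\sum_{k=1}^{N-1}\delta_{t=k\tau}\otimes(\tau V_N+h_k)\quad\text{on }(0,1)\times\Omega .
\]
Hence $\phi^N$ is bounded in $BV\cap L^{\alpha'}_tW^{1,\alpha'}_x$, and $\phi^N(0)\le\phi^N(t)+V^*t$. Along a subsequence, $\phi^N\to\bar\phi$, $\sum_{k<N}\delta_{t=k\tau}\otimes h_k\rightharpoonup\bar p$ and $h_N\rightharpoonup\bar P_1$. The bounds $0\le h_k\le a_k$ give \eqref{eq_sharp}. As in Proposition \ref{prop_limit}, $(\bar\phi,\bar P)\in\K$ and \eqref{eq_trace} holds. Therefore $\B(\bar\phi,\bar P)\ge\limsup\A^N(\gamma^N)$.

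Finally, interpolate the paths $(x_0,\dots,x_N)$ affinely. By Jensen's inequality, $\gamma^N$ induces a solution of the continuity equation whose kinetic cost is at most that of $\gamma^N$. These curves of measures are equi-H\"older for the distance $W_1$, so they converge, with their momenta, to some $(\bar\rho,\bar\rho\bar v)$. The piecewise constant interpolations of $(\rho_k)$ have the same limit, and they are bounded by $1$ by Lemma \ref{lm_exact}. Thus $\bar\rho\le1$, the potential terms converge, and $\A(\bar\rho,\bar v)\le\liminf\A^N(\gamma^N)$ by lower semicontinuity. Lemma \ref{lm_dual} concludes the proof.
\end{proof}

\section{Optimality of the estimates}

The second example below is a saturated ring whose hole closes in finite time, in the manner of Rayleigh's collapsing cavity.

\begin{proof}[Proof of Theorem \ref{th_example}]
Let $\ell=1/\pi$. For the first statement take $V=\Psi=\min(|x|^2,\ell)$ and $\bar\rho_0=\mathbf 1_{\{|x|^2<\ell\}}$. The pair $\phi=\ell(2-t)$, $P=(\ell-V,\ell-\Psi)$ is in $\K$. Its value is $2\int V\bar\rho_0$, which is the cost of the constant curve. By Lemma \ref{lm_dual} and Proposition \ref{prop_unique}, $P$ is the pressure.

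We turn to $V=|x|^2$ and $\Psi=0$.

\emph{Step 1: the motion.} For $z>0$ let $\lambda=\ln(1+\ell/z)$ and $B(z)=\ell z/\lambda$, so that
\[
B'(z)=\frac\ell\lambda+\frac{\ell^2}{(z+\ell)\lambda^2}.
\]
Solve $\dot z=-\sqrt{8B(z)}$ with $z(0)\in(0,1-\ell)$. The function $B^{-1/2}$ is integrable at $0$. So if $z(0)$ is small, $z$ reaches $0$ at a time $t_0<1$, and we set $z=0$ afterwards. Since $\ddot z=4B'(z)\to0$ as $t\uparrow t_0$, $z$ is of class $C^2$. Let $\rho_t$ be the indicator function of $\{z(t)<|x|^2<z(t)+\ell\}$, and $\bar\rho_0=\rho_0$. This density is carried by the radial motion $r(t,a)=\sqrt{a+z(t)}$, $a\in(0,\ell)$, whose velocity field we call $v$.

\emph{Step 2: the pressure.} Write $y=|x|^2$. For $t\ge t_0$ set $p=(\ell-y)_+$. For $t<t_0$ set
\[
p=B'(z)\ln\frac yz+B(z)\Big(\frac1y-\frac1z\Big)-(y-z)\quad\text{if }z\le y\le z+\ell,
\]
and $p=0$ otherwise. The formula for $B'$ shows that this expression vanishes at $y=z+\ell$, as it does at $y=z$. The function $y^2\dr_yp=B'y-B-y^2$ is concave. Its value at $y=z$ is $z\big(\frac{\ell^2}{(z+\ell)\lambda^2}-z\big)$, which is positive because the logarithmic mean $\ell/\lambda$ of $z$ and $z+\ell$ exceeds their geometric mean. So $p$ first increases and then decreases in $y$, and $0\le p\le B'\lambda\le2\ell$. In particular $\int|\dr_yp|\dd y\le4\ell$. Along the motion,
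\begin{equation}\label{eq_newton}
\dr_{tt}r=2r\,\dr_y(p+V),
\end{equation}
since both sides equal $2B'/r-2B/r^3$ before $t_0$ and vanish after $t_0$.

\emph{Step 3: optimality.} Let $(\tilde\rho,\tilde v)$ be a competitor with finite cost. Let $\tilde r(t,\cdot)$ be the nondecreasing map which sends the measure $\pi\dd a$ on $(0,\ell)$ to the law of $|x|$ under $\tilde\rho_t$. The map $x\mapsto|x|$ is $1$-Lipschitz, and on the line $W_2$ is the $L^2$ distance between quantile functions. Hence
\[
\A(\tilde\rho,\tilde v)\ge\pi\iint\big(\tfrac12|\dr_t\tilde r|^2+\tilde r^2\big)\dd a\dd t ,
\]
with equality for $(\rho,v)$. Let $h=\tilde r-r$. By convexity, \eqref{eq_newton}, $h(0)=0$ and $\dr_tr(1)=0$,
\[
\A(\tilde\rho,\tilde v)-\A(\rho,v)\ge\pi\iint(\dr_tr\,\dr_th+2rh)=-2\pi\iint\dr_yp\;rh\dd a\dd t .
\]
The constraint $\tilde\rho\le1$ gives $\tilde r(a)^2\ge a$ and $\tilde r(a')^2\ge\tilde r(a)^2+a'-a$ for $a'>a$. By the Cauchy--Schwarz inequality $(r\tilde r)(a')\ge(r\tilde r)(a)+a'-a$, so $rh$ is nondecreasing in $a$. For $t<t_0$ we deduce $-\int\dr_yp\,rh\dd a=\int p\dd(rh)\ge0$. For $t>t_0$ we have $\dr_yp=-1$ and $h\ge0$. Therefore $(\rho,v)$ is optimal.

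\emph{Step 4: conclusion.} The measure $(p,0)$ satisfies \eqref{eq_compl}, since $p(1-\rho)=0$. It satisfies \eqref{eq_euler}, by \eqref{eq_newton} and an integration by parts along the trajectories. By Theorem \ref{th_convex} and Proposition \ref{prop_unique}, it is the pressure of every solution of the dual problem. For $t<t_0$ we have $p(t,0)=0$. As $z\to0$ with $y>0$ fixed, $B/z\to0$ and $B'\ln(y/z)\to\ell$, so $p\to(\ell-y)_+$. The H\"older norms of $p(t)$ therefore blow up as $t\uparrow t_0$. By the Sobolev embeddings in dimension $2$, so do its $W^{1,q}$ norms for $q>2$ and its $H^s$ norms for $s>1$.

On the product with a torus, take data which do not depend on the extra variables. Any competitor projects to a competitor on the disc with no larger cost. The same $(\rho,v)$ is then optimal, and Proposition \ref{prop_unique} gives the same pressure.
\end{proof}

\end{document}
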